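# A short proof of the optimal bias rate for $L_2$-boosted kernel regression

Claude

*Autonomous unpublished manuscript*

In this paper, we give a short, self-contained proof of the theorem of Park, Lee and Ha (2009) that finitely many $L_2$ boosting steps make the Nadaraya–Watson smoother rate optimal over Hölder classes. The idea is to give each step its own bandwidth. The population bias is then even in each bandwidth and vanishes when any one of them is zero, which forces its Taylor polynomial to vanish. No step-by-step expansion of the bias is needed, and all degrees of smoothness are treated at once.

## 1. Introduction

Boosting, which goes back to Schapire (1990), builds an accurate procedure from repeated calls to a crude one. Under squared error loss it consists of smoothing the current residuals and adding the result to the current fit; see Friedman (2001). A single such correction is the "twicing" of Tukey (1977).

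Bühlmann and Yu (2003) expressed the bias of a boosted linear smoother through the powers of its residual operator, and obtained optimal rates for smoothing splines. Di Marzio and Taylor (2008) studied the Nadaraya–Watson learner and analyzed the first step in detail. Cornillon, Hengartner and Matzner-Løber (2008) interpreted the algorithm as recursive bias correction. Residual corrections also appear in the data sharpening of Choi, Hall and Rousson (2000). For later work in that direction, with term-by-term expansions for smooth functions, see Chang and Braun (2026).

The work closest to ours is Park, Lee and Ha (2009). They showed that, under a random design, a fixed number of steps brings the smoothing bias down to order $h^\nu$, where $h$ is the bandwidth and $\nu$ is the smoothness of the regression function. Their proof expands the bias at every step. Each expansion produces a new coefficient function, with two fewer derivatives, whose regularity must be checked before the next step can be taken. That verification is left to the reader. The last step is then handled in three cases, according to the value of $\nu$.

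In this paper, we prove the same theorem under the same assumptions without these coefficient functions. We regard the population bias as a function of the location and of $r+1$ separate bandwidths. All the functions in the argument then stay in one Hölder class, and the rate follows from symmetry and one application of Taylor's theorem. This argument, the proof of Theorem 2 below, is our contribution. The device of one parameter per iteration is familiar from mixed differences, and Koltchinskii and Zhilova (2021) used it, in the form of random homotopies, for the iterated bootstrap. To pass from the population to the sample we use the error recursion of Park, Lee and Ha (2009) and a crude form of the oscillation bound of Stute (1982), which we prove. The only external tools are elementary calculus and Bernstein's inequality.

## 2. Main results

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$, and let $m(x)=E(Y|X=x)$. The covariate has a density $f$ on $\mathcal I=[0,1]$, and we write $\mathcal I_\delta=[\delta,1-\delta]$. As in Park, Lee and Ha (2009), the kernel $K$ is a symmetric Lipschitz probability density that vanishes outside $[-1,1]$, and the bandwidth satisfies $h\to0$ and $nh/\log n\to\infty$. Put

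$$K_h(u)=\frac{K(u/h)}{h},\qquad w_i(x)=\frac{K_h(X_i-x)}{\sum_{j=1}^nK_h(X_j-x)},\qquad \rho_n=\sqrt{\frac{h\log n}{n}}.$$

The letter $C$ denotes constants that do not depend on $n$, $h$ or $x$.

### *Algorithm ($L_2$ Boosting).*

Step 1. *Set $\hat m_0(x)=\sum_iw_i(x)Y_i$.*

Step 2. *For $r\ge1$, obtain $\hat m_r$ by applying to $\widetilde m=\hat m_{r-1}$ the update*

$$\hat m(x)=\widetilde m(x)+\sum_{i=1}^nw_i(x)[Y_i-\widetilde m(X_i)].\tag{1}$$

Define the sample smoother by $Sg(x)=\sum_iw_i(x)g(X_i)$. Taking conditional expectations in (1) shows that an update applies $\mathrm{Id}-S$ to the conditional bias. Hence

$$E[\hat m_r(x)|X_1,\dots,X_n]-m(x)=-(\mathrm{Id}-S)^{r+1}m(x).\tag{2}$$

We define the population smoother for every real bandwidth $t$, including zero and negative values. For $x\in\mathcal I_{|t|}$, let

$$T_tg(x)=\int_{-1}^1g(x+tu)\,k(x,t,u)\,\mathrm du,\qquad k(x,t,u)=\frac{K(u)f(x+tu)}{\int_{-1}^1K(v)f(x+tv)\,\mathrm dv}.$$

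Since $K$ is a symmetric density,

$$T_0=\mathrm{Id},\qquad T_{-t}=T_t.\tag{3}$$

The following lemma contains all the probability that we need.

**Lemma 1.** *Assume that $0<a\le f\le b<\infty$ on $\mathcal I$. There are events $A_n$ with $P(A_n)\to1$ on which, for large $n$,*

(i) *$\max_iw_i(x)\le C/(nh)$ for all $x\in\mathcal I$;*

(ii) *$|Sg(x)-T_hg(x)|\le CL\rho_n$ whenever $x\in\mathcal I_h$ and $g$ has Lipschitz constant $L$ on $[x-h,x+h]$.*

**Proof of Lemma 1.** Let $D$ be the empirical distribution of the $X_i$ minus their true distribution, and let $\Delta$ be the supremum of $|D(J)|$ over intervals $J$ of length at most $2h$. Note that $b\ge1$, $\rho_n/h\to0$ and, for large $n$, $1/n\le\rho_n$. For an interval $J$ of length at most $4h$ and large $n$, Bernstein's inequality gives

$$P(|D(J)|>6b\rho_n)\le2\exp\left\{-\frac{36b^2n\rho_n^2}{8bh+4b\rho_n}\right\}\le2n^{-4}.$$

Apply this to the at most $(n+1)^2$ such closed intervals with endpoints in $\{0,1/n,\dots,1\}$. Any subinterval of $\mathcal I$ of length at most $2h$ lies between two of these (the inner one possibly empty), whose probabilities differ by at most $2b/n$. Thus $A_n=\{\Delta\le8b\rho_n\}$ has probability tending to one.

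If $\varphi$ has Lipschitz constant $M$ and vanishes outside $[x-h,x+h]$, then by Fubini's theorem

$$\left|\int\varphi\,\mathrm dD\right|=\left|\int_{x-h}^{x+h}\varphi'(z)D([z,x+h])\,\mathrm dz\right|\le2hM\Delta.\tag{4}$$

Let $\kappa$ be the Lipschitz constant of $K$, so that also $K\le\kappa$. Take $\varphi=K_h(\cdot-x)$ in (4). On $A_n$, the average $\hat f(x)=n^{-1}\sum_iK_h(X_i-x)$ is within $2\kappa\Delta/h=\mathrm o(1)$ of its mean, and this mean is at least $a/2$. Hence $\hat f\ge a/4$ on $\mathcal I$ for large $n$, which gives (i).

For (ii), take $\varphi(z)=K_h(z-x)[g(z)-T_hg(x)]$. The bracket is at most $2hL$ in absolute value on $[x-h,x+h]$, so we may take $M=3\kappa L/h$. Since $E\varphi(X)=0$, (4) yields

$$\hat f(x)\,|Sg(x)-T_hg(x)|=\left|\int\varphi\,\mathrm dD\right|\le6\kappa L\Delta.\qquad\square$$

We first deal with the variance, arguing as in Theorem 1 of Park, Lee and Ha (2009). Suppose that $\widetilde m(x)=\sum_j\widetilde w_j(x)Y_j$, with weights that depend only on the covariates, and let $\hat w_j(x)$ be the weights of its update (1). We write $w$, $\widetilde w$ and $\hat w$ for the weight vectors and $\|\cdot\|$ for the Euclidean norm.

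**Theorem 1.** *Assume that $f$ is bounded and bounded away from zero on $\mathcal I$. The bound $\sup_{x\in\mathcal I}\|\widetilde w(x)\|^2=\mathrm O_p(n^{-1}h^{-1})$ holds for $\widetilde w=w$, and whenever it holds for $\widetilde w$ it holds for $\hat w$.*

**Proof of Theorem 1.** We have $\|w(x)\|^2\le\max_iw_i(x)$, so Lemma 1(i) gives the first claim. By (1), $\hat w(x)=w(x)+\widetilde w(x)-\sum_iw_i(x)\widetilde w(X_i)$. Therefore $\sup\|\hat w\|\le\sup\|w\|+2\sup\|\widetilde w\|$. $\square$

We turn to the bias. Let $\lfloor\nu\rfloor$ denote the largest integer *strictly* below $\nu$. Let $\mathcal F(\nu,C)$ be the class of functions on $\mathcal I$ whose derivative of order $\lfloor\nu\rfloor$ is Hölder continuous with exponent $\nu-\lfloor\nu\rfloor$ and constant $C$. With this convention, $r\ge\lfloor\nu/2\rfloor$ is equivalent to $\nu\le2r+2$. The next theorem is deterministic. It concerns the functions $g_j=(\mathrm{Id}-T_h)^jm$, which are defined on $\mathcal I_{jh}$.

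**Theorem 2.** *Let $\nu\ge2$, $m\in\mathcal F(\nu,C_1)$, $f\in\mathcal F(\nu-1,C_2)$ and $\inf_{\mathcal I}f>0$. Fix an integer $r\ge\lfloor\nu/2\rfloor$. Then $g_0,\dots,g_r$ are Lipschitz on their domains, uniformly in $h$, and $|g_{r+1}|\le Ch^\nu$ on $\mathcal I_{(r+1)h}$.*

Its sample version is the main theorem of Park, Lee and Ha (2009), their Theorem 3.

**Theorem 3.** *Under the assumptions of Theorem 2,*

$$E[\hat m_r(x)|X_1,\dots,X_n]-m(x)=\mathrm O_p\left(h^\nu+\sqrt{\frac{h\log n}{n}}\right)$$

*uniformly for $x\in\mathcal I_{(r+1)h}$, and hence uniformly on $\mathcal I_\varepsilon$ for every $\varepsilon>0$.*

Note that $\rho_n^2=\mathrm O(n^{-1}h^{-1}+h^{2\nu})$, as one sees by considering $h^2\log n\le1$ and $h^2\log n>1$ separately. Thus, if $\mathrm{Var}(Y|X=\cdot)$ is bounded, Theorems 1 and 3 give

$$E[(\hat m_r(x)-m(x))^2|X_1,\dots,X_n]=\mathrm O_p(n^{-1}h^{-1}+h^{2\nu})$$

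uniformly on $\mathcal I_\varepsilon$. For $h\asymp n^{-1/(2\nu+1)}$ this is the square of the optimal rate $n^{-\nu/(2\nu+1)}$ of Stone (1980).

For the proof of Theorem 2 we recall some calculus. Let $s\ge1$, and let $\Omega$ be a compact convex set with nonempty interior. Write $C^s(\Omega)$ for the usual Hölder space of functions with continuous partial derivatives up to order $\lfloor s\rfloor$, those of top order having Hölder exponent $s-\lfloor s\rfloor$. Its members are Lipschitz. By the product and chain rules, membership in $C^s$ is preserved, with control of the norm, under sums, products, linear substitutions, and division by a member bounded away from zero. By differentiation under the integral sign, it is also preserved when a family of bounded norm is integrated over a bounded parameter set.

**Proof of Theorem 2.** Put $s=\nu-1$, so that $m',f\in C^s(\mathcal I)$ and $1\le s\le2r+1$. On the compact convex sets

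$$\Omega_j=\{(x,t_0,\dots,t_j):|t_0|+\cdots+|t_j|\le\min(x,1-x)\},\qquad0\le j\le r,$$

define

$$G_0(x,t_0)=-\int_{-1}^1\int_0^1u\,m'(x+vt_0u)\,k(x,t_0,u)\,\mathrm dv\,\mathrm du,$$

$$G_j(\cdot,t_0,\dots,t_j)=(\mathrm{Id}-T_{t_j})\,G_{j-1}(\cdot,t_0,\dots,t_{j-1}),\qquad j\ge1.$$

The recursion makes sense because $(x+t_ju,t_0,\dots,t_{j-1})\in\Omega_{j-1}$ whenever $(x,t_0,\dots,t_j)\in\Omega_j$ and $|u|\le1$. The fundamental theorem of calculus gives $t_0G_0(\cdot,t_0)=(\mathrm{Id}-T_{t_0})m$. Hence

$$g_{j+1}(x)=h\,G_j(x,h,\dots,h),\qquad x\in\mathcal I_{(j+1)h}.\tag{5}$$

Each $G_j$ is built from $m'$ and $f$ by the operations listed above, and every denominator is at least $\inf f$. Therefore $G_j\in C^s(\Omega_j)$. Since $G_j$ does not depend on $h$, and $g_0=m$, the Lipschitz assertion follows from (5).

Next, $G_0(x,0)=-m'(x)\int uK(u)\,\mathrm du=0$. For $j\ge1$, (3) shows that $G_j$ vanishes at $t_j=0$ and is even in $t_j$. Later steps act linearly in $x$ alone, so they preserve these properties. Thus

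$$G_r\text{ vanishes if any one of }t_0,\dots,t_r\text{ is zero, and is even in each of }t_1,\dots,t_r.$$

Fix $x\in\mathcal I_{(r+1)h}$, so that $G_r(x,\cdot)$ is defined on the cube $[-h,h]^{r+1}$. By the last display, its partial derivative of order $(l_0,\dots,l_r)$ at the origin is zero if some $l_j=0$, or if $l_j=1$ for some $j\ge1$. Every monomial in its Taylor polynomial of degree $\lfloor s\rfloor$ is therefore divisible by

$$t_0\,t_1^2\cdots t_r^2.$$

This product has degree $2r+1>\lfloor s\rfloor$, so the Taylor polynomial is zero. Taylor's theorem now gives $|G_r(x,h,\dots,h)|\le Ch^s$, with $C$ determined by $r$, $s$ and the norm of $G_r$ in $C^s(\Omega_r)$. By (5), $|g_{r+1}(x)|\le Ch^\nu$. $\square$

**Proof of Theorem 3.** Work on $A_n$, and put $d_j=(\mathrm{Id}-S)^jm-g_j$ on $\mathcal I_{jh}$. Then $d_0=0$ and

$$d_{j+1}=(\mathrm{Id}-S)d_j+(T_h-S)g_j\qquad\text{on }\mathcal I_{(j+1)h}.$$

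Here $Sd_j(x)$ is an average of values of $d_j$ on $[x-h,x+h]\subset\mathcal I_{jh}$. For $j\le r$, Lemma 1(ii) and the Lipschitz assertion of Theorem 2 give

$$\sup|d_{j+1}|\le2\sup|d_j|+C\rho_n.$$

Hence $|(\mathrm{Id}-S)^{r+1}m|\le|g_{r+1}|+|d_{r+1}|\le C(h^\nu+\rho_n)$ on $\mathcal I_{(r+1)h}$. In view of (2), this proves the theorem. $\square$

For an arbitrary fixed $r\ge0$, we may apply Theorem 3 with $\min(\nu,2r+2)$ in place of $\nu$. The bias bound thus gains two powers of $h$ at each step, until the smoothness is exhausted. The monomial $t_0t_1^2\cdots t_r^2$ displays the reason: together with the factor $h$ in (5), each bandwidth contributes a double zero.

We have not used the one-step expansion in Theorem 2 of Park, Lee and Ha (2009). For completeness, we note that it too follows from Lemma 1.

**Proposition 1.** *Let $f$ be continuously differentiable on $(0,1)$ with $\inf_{\mathcal I}f>0$, and let $r\ge1$. Suppose that the conditional bias of $\widetilde m$ is $h^{2r}\alpha_n+\mathrm O_p(\rho_n)$ uniformly on every $\mathcal I_\varepsilon$, where the $\alpha_n$ are nonrandom, twice differentiable on $(0,1)$, and satisfy*

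$$\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{|u-v|\le\delta}|\alpha_n^{(l)}(u)-\alpha_n^{(l)}(v)|=0,\qquad l=0,1,2.\tag{6}$$

*Then, uniformly on every $\mathcal I_\varepsilon$, the conditional bias of the update (1) is $h^{2r+2}\beta_n+\mathrm O_p(\rho_n)$, where $\beta_n$ is nonrandom and*

$$\beta_n=-\frac12\left(\alpha_n''+\frac{2\alpha_n'f'}{f}\right)\int u^2K(u)\,\mathrm du+\mathrm o(1).$$

**Proof of Proposition 1.** By (6) and the mean value theorem, $\alpha_n'$ and $\alpha_n''$ are uniformly bounded for large $n$. For $x\in\mathcal I_\varepsilon$, the proof of Lemma 1(ii) involves only subintervals of $\mathcal I_{\varepsilon/2}$, where $f$ is bounded, so it applies here. The bias of the update is therefore

$$h^{2r}(\mathrm{Id}-S)\alpha_n+\mathrm O_p(\rho_n)=h^{2r}(\mathrm{Id}-T_h)\alpha_n+\mathrm O_p(\rho_n).$$

Set $\beta_n=h^{-2}(\mathrm{Id}-T_h)\alpha_n$. Uniformly for $x\in\mathcal I_\varepsilon$ and $|u|\le1$,

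$$\alpha_n(x+hu)-\alpha_n(x)=hu\,\alpha_n'(x)+\tfrac12h^2u^2\alpha_n''(x)+\mathrm o(h^2),$$

$$f(x+hu)=f(x)+huf'(x)+\mathrm o(h).$$

Multiply these expansions, integrate against $K$, and divide by $-h^2\int K(u)f(x+hu)\,\mathrm du$. This gives the stated form of $\beta_n$. $\square$

As in Park, Lee and Ha (2009), the bias bounds concern interior points and a fixed number of iterations. We refer to their Section 3 for the numerical behavior of the estimate.
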